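\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,enumerate,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}[theorem]{Construction}

\newcommand\dd{\hbox{-}}
\newcommand\poi{\mathbb{N}}
\newcommand\mc{\mathcal}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\gate}{gate}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\WR}{WR}

\title{Layered-wheel-like graphs that force prescribed induced subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
Chudnovsky, Fischer, Hajebi, Spirkl and Walczak constructed layered-wheel-like graphs of arbitrarily large girth and treewidth, with the vertices of degree at least four far apart, whose outerstring induced subgraphs have bounded treewidth. We show that outerstring graphs can be replaced by the graphs with no induced subdivision of $K_t$, for any fixed $t$, with bounds that are linear in $t$ and independent of the girth. In particular, they can be replaced by all string graphs.

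We then find the exact limit of such results. A class of unbounded treewidth \emph{forces} $H$ if its $H$-free members have bounded treewidth. For every $g$, we characterize the families of graphs that can be forced by a weakly sparse hereditary class of girth at least $g$, and show that a layered-wheel-like class always suffices. This answers a question of Alecu, Bonnet, Bureo Villafana and Trotignon. It also proves a conjecture of Cocks: the complete graphs and the complete bipartite graphs form the only two minimal hereditary classes of unbounded treewidth.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and the main results}

All graphs are finite and simple. We write $\tw(G)$ for the treewidth of $G$ and $W_{k\times k}$ for the $(k\times k)$-wall, which is subcubic and has treewidth $k$. By the Grid Theorem \cite{RS}, large treewidth is always witnessed by a subgraph that is a subdivision of a large wall. For induced subgraphs there are many other witnesses. The least understood are the \emph{layered-wheel-like} graphs, named after the construction of Sintiari and Trotignon \cite{SinTro}. They have no large clique, and no large wall or complete bipartite graph as an induced minor. Yet for some large $k$ they contain a \emph{linear model} of $K_k$, that is, $k$ disjoint induced paths, every two of which are joined by an edge. Our starting point is the following.

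\begin{theorem}[Chudnovsky, Fischer, Hajebi, Spirkl, Walczak \cite{CFHSW}]\label{old}
For suitable absolute constants $L$ and $t_0$, and any $g,k\in\poi$, some graph of girth at least $g$ contains a linear model of $K_k$, has neither $W_{t_0\times t_0}$ nor $K_{t_0,t_0}$ as an induced minor, has its vertices of degree at least four pairwise at distance at least $2^g$, and has no outerstring induced subgraph of treewidth more than $L$.
\end{theorem}

The last property is proved by finding a long induced theta in every induced subgraph of large treewidth. Much more can be found if short cycles are allowed. Say that a class $\mc G$ \emph{forces} a graph $H$ if $\mc G$ has unbounded treewidth, while the members of $\mc G$ with no induced copy of $H$ (the \emph{$H$-free} members) have bounded treewidth. A class is \emph{weakly sparse} if it excludes some $K_{s,s}$ as a subgraph. Alecu, Bonnet, Bureo Villafana and Trotignon \cite{ABBT} proved that for every $t$, some weakly sparse hereditary class forces all graphs of treewidth at most $t$, and they gave a triangle-free version as well. They asked whether this extends to girth at least five, after showing that their layered wheels cannot provide such an extension \cite[Problem~2]{ABBT}.

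Our first result replaces the theta by a subdivision of an arbitrary complete graph. Let $K_t[g]$ be obtained from $K_t$ by replacing each edge with a path of length $g$.

\begin{theorem}\label{main}
For all integers $t,g\geq 3$ and $k\geq1$, there is a graph $G$ such that:
\begin{enumerate}[{\rm (i)}]
\item $G$ contains a linear model of $K_k$, and so $\tw(G)\geq k-1$;
\item neither $W_{t_0\times t_0}$ nor $K_{t_0,t_0}$ is an induced minor of $G$, where $t_0=6t+19$;
\item the vertices of degree at least four in $G$ are pairwise at distance at least $g$;
\item the girth of $G$ is at least $g$; and
\item every $K_t[g]$-free induced subgraph of $G$ has treewidth at most $5t+6$.
\end{enumerate}
\end{theorem}

The graph $K_t[g]$ contains an induced subdivision of every graph on at most $t$ vertices. Hence the outerstring graphs in Theorem~\ref{old} may be replaced by any induced-minor-closed class other than the class of all graphs. For instance, $K_5[g]$ is not a string graph \cite{Sinden}, so Theorem~\ref{old} holds for all string graphs, with $L=31$ and $t_0=49$.

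Both bounds in Theorem~\ref{main} have the right order in $t$. For large $k$, the graph $G$ contains $K_t[g]$. It therefore has a $K_{\lfloor t/2\rfloor,\lfloor t/2\rfloor}$ induced minor, and a $K_t[g]$-free induced subgraph of treewidth at least $t-2$. We do not determine the best constant factors, and our construction is less simple than that of \cite{CFHSW}.

Our second result says exactly what can be forced at a given girth. A \emph{$g$-peeling} of a graph $H$ is a partition of $V(H)$ into induced paths $Q_1,\ldots,Q_m$ such that the following hold for every $j$, where $X_j=Q_1\cup\cdots\cup Q_j$ and $X_0=\varnothing$.
\begin{enumerate}[{\rm (P1)}]
\item Every path of $H$ that has both ends in $X_{j-1}$, and whose interior is a non-empty subset of $Q_j$, has length at least $g/2$.
\item For every component $D$ of $H\setminus X_j$, the set $N_H(D)\cap Q_j$ is a clique.
\end{enumerate}
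The peeling has \emph{width at most $w$} if $|N_H(D)|\leq w$ for all $j$ and all components $D$ of $H\setminus X_j$.

\begin{theorem}\label{char}
For every integer $g\geq 3$ and every non-empty family $\mc H$ of graphs, the following are equivalent.
\begin{enumerate}[{\rm (a)}]
\item Some weakly sparse hereditary class of graphs of girth at least $g$ forces every $H\in\mc H$.
\item For some $w\in\poi$, every $H\in\mc H$ has girth at least $g$ and a $g$-peeling of width at most $w$.
\end{enumerate}
If {\rm(b)} holds, then the class in {\rm(a)} can be chosen to contain linear models of all complete graphs, and to exclude $W_{t_0\times t_0}$ and $K_{t_0,t_0}$ as induced minors for $t_0=6w+25$.
\end{theorem}

Thus layered-wheel-like classes force everything that a weakly sparse hereditary class of the same girth can force. For $g\leq4$, condition (b) amounts to girth at least $g$ and bounded treewidth (Lemma~\ref{peel}), so we recover the results of \cite{ABBT} mentioned above and obtain their converse. For $g\geq5$, weak sparseness is automatic, and we get an answer to the question from \cite{ABBT}.

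\begin{corollary}\label{five}
Let $H$ be a graph that is not $2$-degenerate, such as the Petersen graph. Every hereditary class of girth at least five and unbounded treewidth contains $H$-free graphs of arbitrarily large treewidth.
\end{corollary}

A hereditary class of unbounded treewidth is \emph{minimal} if all its proper hereditary subclasses have bounded treewidth. Cocks \cite{Cocks} proved that no minimal class has bounded degree or excludes a minor, and conjectured the following (Conjecture~1.5 there; see also \cite{ABBT}).

\begin{corollary}\label{cocks}
There are exactly two minimal hereditary classes of unbounded treewidth: the complete graphs, and the induced subgraphs of complete bipartite graphs.
\end{corollary}

Several ideas below come from earlier work. Our construction builds on that of \cite{ABBT}. The method of cutting a layered wheel along a branch that meets an induced subgraph in few vertices is from \cite{CT,ABBT}. We add whole paths where \cite{ABBT} adds single vertices, and this is what permits large girth. To exclude induced minors we use vertices with a neighbor in every later layer, like the big vertices of \cite{CFHSW}. The proof that (a) implies (b) adapts Korhonen's method of sparsifying in rounds \cite{Korhonen}; see also \cite{BHKM}. Bonnet \cite{Bonnet} earlier combined clique subdivisions with bounded expansion to find sparse induced subgraphs of large treewidth.

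\subsection{Definitions and notation}

We write $\poi$ for the positive integers, and identify vertex sets with the subgraphs they induce. The set $N_G(X)$ consists of the vertices outside $X$ with a neighbor in $X$. Two sets \emph{touch} if they intersect or are joined by an edge, and are \emph{anticomplete} otherwise. Paths need not be induced unless we say so, and the length of a path is its number of edges. An \emph{induced model} of $J$ in $G$ is a family of disjoint connected \emph{branch sets} in $G$, indexed by $V(J)$, two of which touch if and only if their indices are adjacent. If there is one, then $J$ is an \emph{induced minor} of $G$.

Consider a $g$-peeling $Q_1,\ldots,Q_m$ of $H$. Its \emph{parts} are the sets $D_1,\ldots,D_m$, where $D_j$ is the component of $H\setminus X_{j-1}$ containing $Q_j$. We put $Q(D_j)=Q_j$. The components of $D\setminus Q(D)$, for a part $D$, are again parts, which we call the \emph{subparts} of $D$. A subpart $D'$ of $D$ satisfies $N_H(D')\subseteq N_H(D)\cup Q(D)$. By (P2), its neighbors in $Q(D)$ are one vertex or two consecutive vertices. Let $X(D)$ be the union of the paths $Q(D^*)$ over all parts $D^*\supsetneq D$; then $N_H(D)\subseteq X(D)$.

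\begin{lemma}\label{peel}
The following hold for every graph $H$.
\begin{enumerate}[{\rm (i)}]
\item If $H$ has a $g$-peeling of width at most $w$, then $\tw(H)\leq w+1$.
\item If $\tw(H)\leq w$ and $g\leq4$, then $H$ has a $g$-peeling of width at most $w$.
\item If $H$ is a forest, then it has a $g$-peeling of width at most $1$ for every $g$.
\item If $H$ has a $g$-peeling with $g\geq5$, then $H$ is $2$-degenerate.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), we show by induction that for each part $D$, the graph $D\cup N_H(D)$ has a tree decomposition of width at most $w+1$ with $N_H(D)$ inside one bag. Add $N_H(D)$ to every bag of a path decomposition of $Q(D)$ of width at most one. The neighborhood of each subpart now lies in a bag, to which we attach the decomposition for that subpart.

For (ii), take a chordal supergraph $H'$ of $H$ with clique number at most $w+1$. Order the vertices so that the earlier $H'$-neighbors of each vertex form a clique, and peel them one at a time. Then (P1) and (P2) are trivial. For a component $D$ of $H\setminus X_j$, every vertex of $N_H(D)$ is an earlier $H'$-neighbor of the first vertex of $D$, so $|N_H(D)|\leq w$.

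For (iii), peel the vertices of each tree one at a time in breadth-first order. For (iv), list the vertices path by path. Each vertex has at most one earlier neighbor on its own path and, by (P1), at most one neighbor on earlier paths.
\end{proof}

\section{The main construction}\label{sec:con}

Fix integers $g\geq3$ and $w\geq1$. A \emph{template} is a connected graph $H$ of girth at least $g$, together with a $g$-peeling of width at most $w$, such that $Q_1$ is a single vertex $a$, and $a$ has a neighbor $b$ of degree one. Note that $H$ is a part and $\{b\}$ is one of its subparts.

\begin{construction}\label{con}
Let $H$ be a template and let $k\in\poi$. We build a graph $G(H,k)$ together with an ordered rooted tree, whose nodes are called \emph{cells} and have levels $1,\ldots,k+1$. Each cell $C$ has a \emph{type}, which is a part $D$; a map $\varphi_C$ from $X(D)$ to vertices created earlier; and a vertex set $\gate(C)$. The root has level $1$, type $H$, the empty map and the empty gate.

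Let $C$ be a cell of level at most $k$ and type $D$, where $Q(D)=y_1\dd\cdots\dd y_n$. Create a new path
\[y_1^C\dd\cdots\dd y_n^C\dd z_1^C\dd\cdots\dd z_g^C,\]
the \emph{block} of $C$, and join $y_i^C$ to $\varphi_C(x)$ for all $i$ and all $x\in N_H(y_i)\setminus D$. The children of $C$, from left to right, are as follows.
\begin{enumerate}[{\rm (i)}]
\item For $i=1,\ldots,n$ in turn:
\begin{itemize}
\item a \emph{retry} cell with type $D$, map $\varphi_C$ and gate $\{y_i^C\}$;
\item an \emph{advance} cell with type $D'$ and gate $\{y_i^C\}$, for each subpart $D'$ of $D$ with $N_H(D')\cap Q(D)=\{y_i\}$;
\item an \emph{advance} cell with type $D'$ and gate $\{y_i^C,y_{i+1}^C\}$, for each subpart $D'$ of $D$ with $N_H(D')\cap Q(D)=\{y_i,y_{i+1}\}$.
\end{itemize}
The map of each advance cell extends $\varphi_C$ by $y\mapsto y^C$ for $y\in Q(D)$.
\item For $i=1,\ldots,g$, a \emph{reset} cell with type $H$, the empty map and gate $\{z_i^C\}$.
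\end{enumerate}
Finally, for each $i\leq k$, join the blocks of level $i$ end to end, from left to right, to form a path $P_i$, called the $i$th \emph{layer}.
\end{construction}

We call $y^C$ a \emph{copy} of $y$, and the vertices $z_i^C$ \emph{spacers}. Informally, the block of $C$ is an attempt to extend the partial embedding $\varphi_C$ of $H$ by one more path. If an induced subgraph misses a vertex of this attempt, then a retry cell repeats the attempt beneath the gap. Otherwise the advance cells carry on. Condition (P1) prevents repeated attempts from creating short cycles, and (P2) prevents the advance cells from bridging a gap.

Until the end of Section~\ref{sec:force}, let $G=G(H,k)$. Write $P_{\geq i}$ for the union of the layers with index at least $i$. For a cell $C$ of type $D$, let $V(C)$ be the union of the blocks of $C$ and its descendants, and let $U(C)=\varphi_C(N_H(D))$. Then $|U(C)|\leq w$, and for every child $C'$ of $C$,
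\begin{equation}\label{U}
U(C')\subseteq U(C)\cup\gate(C').
\end{equation}

\begin{lemma}\label{props}
The layers of $G$ form a linear model of $K_k$. Moreover, $G$ is $(w+1)$-degenerate and has girth at least $g$.
\end{lemma}

\begin{proof}
Each edge outside the layers joins the block of a cell $C$ to $U(C)$, which lies in earlier layers. So the layers are induced paths, and ordering the vertices layer by layer shows that $G$ is $(w+1)$-degenerate. The leftmost cell $C$ of level $i\leq k$ has type $H$. Its advance child of type $\{b\}$, and the iterated retry children of that child, give $a^C$ a neighbor in every later layer. This proves the first two assertions.

Let $Z$ be a cycle of $G$. Spacers have degree at most two, so if $Z$ contains one, then it contains $g$ of them. Assume that $Z$ consists of copies. Let $Q^C$ be the set of copies in the block of $C$, and let $T(C)=Q^C\cup\im\varphi_C$. Sending each copy to its original is an injective homomorphism from $T(C)$ to $H$.

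Write $E\prec C$ if $Q^E\subseteq\im\varphi_C$. In this case $\varphi_C$ extends $\varphi_E$, so $\prec$ is a strict partial order. If $Q^E$ and $Q^C$ touch, then $E$ and $C$ are equal or comparable. Consider the $\prec$-maximal cells among those $C$ for which $Q^C$ meets $Z$. If there is only one, say $C$, then $Z\subseteq T(C)$. So $Z$ maps to a cycle of $H$ and has length at least $g$.

Otherwise, let $C_1$ and $C_2$ be two such cells. For $i=1,2$, take a maximal subpath of $Z$ inside $Q^{C_i}$. Its two neighbors along $Z$ lie in $\im\varphi_{C_i}$, by the maximality of $C_i$. They are distinct, since $Z\not\subseteq T(C_i)$. Adding them gives a subpath of $Z$ whose image in $H$ is as in (P1), so it has length at least $g/2$. These two subpaths share no edge, because $Q^{C_1}$ and $Q^{C_2}$ are anticomplete. Hence $Z$ has length at least $g$.
\end{proof}

The \emph{leaves} are the cells of level $k+1$, ordered from left to right. For a cell $C$, let $I(C)$ be the interval of leaves in the subtree rooted at $C$. For a vertex $x$, let $I(x)$ be the union of the sets $I(C)$ with $x\in\gate(C)$. For $S\subseteq V(G)$, let $I(S)=\bigcup_{x\in S}I(x)$.

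\begin{lemma}\label{geo}
The following hold.
\begin{enumerate}[{\rm (i)}]
\item If $x\in V(C)$, then $I(x)\subseteq I(C)$. If $x\in P_i$, then $I(x)$ contains $I(C')$ for some cell $C'$ of level $i+1$.
\item If $S\subseteq V(G)$ is connected, then $I(S)$ is an interval.
\item Every edge with exactly one end in $V(C)$ is an edge of a layer or has its other end in $U(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (i) is immediate. The cells whose gates contain a given vertex $x$ are consecutive siblings, so $I(x)$ is an interval. By the order of the children, the intervals of consecutive vertices of a layer overlap or abut. Every other edge joins a vertex $x$ in the block of a cell $E$ to a vertex $u\in U(E)$. By \eqref{U}, $u$ lies in the gate of $E$ or of an ancestor of $E$, so $I(x)\subseteq I(u)$. This proves (ii). For such an edge, $u\in V(C)$ implies $x\in V(C)$, while $x\in V(C)$ implies $u\in V(C)\cup U(C)$ by \eqref{U}. This proves (iii).
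\end{proof}

\section{No large wall as an induced minor}

Our aim in this section is the following.

\begin{lemma}\label{nowall}
Every subcubic induced minor of $G$ has treewidth at most $2w+20$.
\end{lemma}

We first describe the separators that will be used in this section and the next two. A \emph{steering} $\sigma$ selects a child $\sigma(C)$ of every non-leaf cell $C$. The \emph{trail} of $C$ is the sequence $C,\sigma(C),\sigma^2(C),\ldots$, which ends at a leaf $\lambda(C)$. Let $\cut(C)$ be the union of the gates of the cells on this trail; we call these sets the \emph{cuts} of $\sigma$. If $C$ has level $i$, then the definitions give
\begin{equation}\label{cross}
x\in P_{\geq i-1}\ \text{ and }\ \lambda(C)\in I(x)\quad\Longrightarrow\quad x\in\cut(C).
\end{equation}

A \emph{bramble} is a family of pairwise touching connected sets. By a theorem of Seymour and Thomas \cite{ST}, if every bramble of a graph is met by a set of at most $n$ vertices, then the graph has treewidth less than $n$.

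\begin{lemma}\label{bramble}
Suppose that $J$ has an induced model in $G$, and that every cut of some steering meets at most $q$ of its branch sets. Then $\tw(J)\leq 3q+2w-1$.
\end{lemma}

\begin{proof}
Replacing vertices by their branch sets turns a bramble of $J$ into a bramble of $G$. So it suffices to show that every non-empty bramble $\mc B$ of $G$ is met by the union of at most three cuts and at most $2w$ further vertices.

At the two ends of each level $i\geq2$, add dummy cells $-\infty$ and $+\infty$. They have empty cuts, $\lambda(\pm\infty)=\pm\infty$, and $\sigma$ sends them to the corresponding dummy cells of the next level. A \emph{window} of level $i$ is a pair $C<C'$ of cells of level $i$ such that the non-dummy cells from $C$ to $C'$, inclusive, have at most two parents altogether. Call these parents $E$ and $E'$ (possibly equal). Let $R=R(C,C')$ be the set of all $x\in P_{\geq i-1}$ for which $I(x)$ lies strictly between $\lambda(C)$ and $\lambda(C')$. Then $R\subseteq V(E)\cup V(E')$.

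By Lemma~\ref{geo}(iii), a vertex of $N_G(R)$ outside $P_{\geq i-1}$ lies in $U(E)\cup U(E')$. By Lemma~\ref{geo}(ii), the interval of any other vertex of $N_G(R)$ contains $\lambda(C)$ or $\lambda(C')$. So \eqref{cross} gives
\[N_G(R)\subseteq\cut(C)\cup\cut(C')\cup U(E)\cup U(E').\]

The window $(-\infty,+\infty)$ of level $2$ has $R=V(G)$. Among the windows for which $R$ contains a member of $\mc B$, choose $(C,C')$ with its level $i$ maximum, and then with as few cells between $C$ and $C'$ as possible. Suppose that $C$ and $C'$ are consecutive. Then $R$ is disjoint from $P_{i-1}$ by Lemma~\ref{geo}(i). Hence $i\leq k$, and $(\sigma(C),\sigma(C'))$ is a window of level $i+1$ with the same set $R$, a contradiction. So some cell $C''$ lies strictly between $C$ and $C'$.

Suppose that $B\in\mc B$ avoids $\cut(C)\cup\cut(C')\cup\cut(C'')\cup U(E)\cup U(E')$. Since $B$ is connected, touches $R$ and avoids $N_G(R)$, we have $B\subseteq R$. By \eqref{cross}, the interval $I(B)$ does not contain $\lambda(C'')$. Thus $B$ lies in $R(C,C'')$ or in $R(C'',C')$, contrary to the choice of the window.
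\end{proof}

\begin{lemma}\label{dom}
For every non-empty $S\subseteq V(G)$, there is a steering with the following property. For each cell $C$ there exists $x\in S$ such that all but at most three vertices of $\cut(C)\cap S$ are equal or adjacent to $x$.
\end{lemma}

\begin{proof}
If $C$ has type $H$, let $\sigma(C)$ be its retry child when $a^C\notin S$, and its advance child of type $\{b\}$ when $a^C\in S$. If $C$ has type $\{b\}$ and $\varphi_C(a)\in S$, let $\sigma(C)$ be its retry child. In all other cases, let $\sigma(C)$ be a reset child.

Consider a trail. After the first cell, only the second can be a reset cell. Discard the first cell, and also the second if it is a reset cell; their gates have at most three vertices in total. What remains consists of three stretches, each possibly empty. First come retry cells of type $H$, whose gates avoid $S$. Next comes one advance cell, whose gate is a copy $x\in S$ of $a$. Last come retry cells of type $\{b\}$. Their maps all send $a$ to the same vertex of $S$, which is $x$ if the second stretch is present, and their gates are neighbors of this vertex.
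\end{proof}

\begin{proof}[Proof of Lemma~\ref{nowall}]
Apply Lemma~\ref{dom} to the union of the branch sets of an induced model of a subcubic graph. A vertex of a branch set and its neighbors meet at most four branch sets, so each cut meets at most seven. Now apply Lemma~\ref{bramble} with $q=7$.
\end{proof}

\section{No large complete bipartite induced minor}

The same cuts also handle complete bipartite graphs.

\begin{lemma}\label{nobip}
If $s=6w+25$, then $K_{s,s}$ is not an induced minor of $G$.
\end{lemma}

\begin{proof}
Suppose that $\mc A$ and $\mc B$ are the two sides of an induced model of $K_{s,s}$. The members of one side are pairwise anticomplete. So Lemma~\ref{dom}, applied to their union, gives a steering whose cuts each meet at most four of them. Together with \eqref{cross}, this yields the following.

\smallskip
$(*)$ \emph{For every cell $C$, of level $j$ say, at most four sets $S$ on each side satisfy $I(C)\subseteq I(S\cap P_{\geq j-1})$.}
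\smallskip

The \emph{scale} of a branch set $S$ is the least $j\geq2$ such that $I(S)$ contains $I(C)$ for some cell $C$ of level $j$. Let $i$ be the largest scale of a branch set; by symmetry, it is attained by some $A_0\in\mc A$. By Lemma~\ref{geo}(i), $A_0\subseteq P_{\geq i-1}$. Also, the interval $I(A_0)$ meets the intervals of at most two cells of level $i-1$.

For a set $\mc E$ of consecutive cells of level $i-1$, define $V(\mc E)$, $U(\mc E)$ and $I(\mc E)$ by taking unions. Let $\mc E^+$ be obtained from $\mc E$ by adding the preceding cell and the following cell, where they exist. We have just seen that $A_0\subseteq V(\mc E_0)$ for some $\mc E_0$ with $|\mc E_0|\leq2$.

\smallskip
$(**)$ \emph{On each side, at most $w|\mc E^+|+8$ sets touch $V(\mc E)$ and are not contained in $V(\mc E^+)$.}
\smallskip

At most $w|\mc E^+|$ such sets meet $U(\mc E^+)$. Let $S$ be one that does not. By Lemma~\ref{geo}(iii), some component $S'$ of $S\cap P_{\geq i-1}$ touches $V(\mc E)$. If $S'\subseteq V(\mc E^+)$, then the same lemma gives $S=S'$, which is impossible. So the interval $I(S')$ overlaps or abuts $I(\mc E)$, and it also has a leaf outside $I(\mc E^+)$. It therefore contains $I(E)$ for one of the at most two cells $E\in\mc E^+\setminus\mc E$. By $(*)$, this happens for at most eight sets $S$, and $(**)$ follows.

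Every member of $\mc B$ touches $A_0$, so all but $4w+8$ of them lie in $V(\mc E_0^+)$. Every member of $\mc A$ touches those, so all but $6w+8$ members of $\mc A$ lie in $V(\mc E_0^{++})$. Let $\mc A'$ and $\mc B'$ consist of the members of $\mc A$ and $\mc B$ that lie in $P_{\geq i-1}$. Then $|\mc A'|,|\mc B'|\geq17$.

List the cells of level $i$ as $C_1,C_2,\ldots$ from left to right. For $A\in\mc A'$, let $M(A)=\{j:I(C_j)\subseteq I(A)\}$. This is an interval of integers, and it is non-empty because $A$ has scale at most $i$. By $(*)$, each integer belongs to at most four of these intervals. Choose $A_1\in\mc A'$ with $p=\max M(A_1)$ as small as possible. At most $16$ of the intervals meet $\{p,p+1,p+2,p+3\}$, so some $A_2\in\mc A'$ has $\min M(A_2)\geq p+4$. Then $I(C_{p+2})$ lies strictly between $I(A_1)$ and $I(A_2)$. For every $B\in\mc B'$, the set $A_1\cup B\cup A_2$ is connected, so $I(C_{p+2})\subseteq I(B)$ by Lemma~\ref{geo}(ii). This contradicts $(*)$.
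\end{proof}

\section{No $F$-free induced subgraph of large treewidth}\label{sec:force}

A \emph{joint} of the template $H$ is a vertex that belongs to $N_H(D)$ for some part $D$. Thus the gates of advance cells consist of copies of joints.

\begin{lemma}\label{force}
Let $F$ be the subgraph of $H$ induced by $a$ and some components of $H\setminus\{a\}$, and suppose that $F$ contains at most $j$ joints. Then every $F$-free induced subgraph $S$ of $G$ satisfies $\tw(S)\leq3j+2w+8$.
\end{lemma}

\begin{proof}
Call a part \emph{relevant} if it equals $H$ or is contained in $F\setminus\{a\}$. We define \emph{good} cells from the bottom up. No leaf is good. A non-leaf cell is good if its type is relevant and either
\begin{itemize}
\item one of its retry children is good; or
\item all copies in its block belong to $S$, and all its advance children of relevant type are good.
\end{itemize}

We claim that if $C$ is a good cell of type $D$ and level $i$, then there is an isomorphism $\psi$ from $D\cap F$ to an induced subgraph of $S\cap V(C)$ such that, for every $x\in D\cap F$, the vertex $\psi(x)$ is a copy of $x$ whose neighborhood in $P_1\cup\cdots\cup P_{i-1}$ is $\varphi_C(N_H(x)\setminus D)$.

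The proof is by induction from the bottom. In the first case of the definition, use the map given by the retry child. In the second, combine the map $y\mapsto y^C$ on $Q(D)$ with the maps given by the advance children of relevant type. The edges between the images of the latter maps and the first $i$ layers are as required, by induction. These images are also pairwise anticomplete: by Lemma~\ref{geo}(iii), an edge between two of them would be a layer edge between different blocks, and such an edge has a spacer as an end. This proves the claim. Since $S$ is $F$-free, no cell of type $H$ is good.

Define a steering as follows. If $C$ is good or its type is not relevant, let $\sigma(C)$ be a reset child. Otherwise, if some copy $y^C$ is not in $S$, let $\sigma(C)$ be the retry child with gate $\{y^C\}$. In the remaining case, $C$ has an advance child of relevant type that is not good, and we let $\sigma(C)$ be this child. In every case, $\sigma(C)$ has relevant type and is not good.

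Consider a trail. After the first cell, only the second can be a reset cell. The gates of the first cell and of this possible reset cell have at most three vertices in total. The gates of the remaining retry cells avoid $S$. The type strictly decreases at each remaining advance cell, so the gates of these cells consist of copies of distinct joints in $F$. Hence every cut has at most $j+3$ vertices in $S$. Now apply Lemma~\ref{bramble} with singleton branch sets and $q=j+3$.
\end{proof}

\section{No other graphs can be forced}\label{sec:converse}

We now leave the construction and prove a statement about arbitrary classes.

\begin{theorem}\label{local}
Let $g\geq3$, and let $\mc G$ be a weakly sparse hereditary class of girth at least $g$ and unbounded treewidth. Then there exists $w\in\poi$ such that for all $r,k\in\poi$, some graph in $\mc G$ has treewidth at least $k$, while each of its induced subgraphs on at most $r$ vertices has a $g$-peeling of width at most $w$.
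\end{theorem}

The proof uses three known results. An \emph{$n$-ample $(n,n)$-constellation} is a graph with a stable set $S$ of size $n$ whose deletion leaves exactly $n$ components, such that each component is a path containing a neighbor of every vertex of $S$, and no two vertices of $S$ are at distance at most $n+1$. The next theorem combines Lemma~3.6 of \cite{AAKST}, for walls, with the main result of \cite{CHS}, for complete bipartite graphs.

\begin{theorem}[\cite{AAKST,CHS}]\label{const}
For every $n\in\poi$ there exists $h\in\poi$ such that every graph with $W_{h\times h}$ or $K_{h,h}$ as an induced minor has an induced subgraph that is $K_{n,n}$, a subdivision of $W_{n\times n}$, the line graph of such a subdivision, or an $n$-ample $(n,n)$-constellation.
\end{theorem}

The second result follows from the theorem on strong blocks in \cite[Section~6]{AACHS}. It is used in the present form in \cite{Bonnet}.

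\begin{theorem}[\cite{AACHS}]\label{top}
For all $h,N\in\poi$, every graph of sufficiently large treewidth has $W_{h\times h}$ as an induced minor or a subdivision of $K_N$ as a subgraph.
\end{theorem}

Given a linear order on the vertices of a graph, let $\WR_\rho(v)$ be the set of all vertices $u$ for which there is a path from $v$ to $u$ of length at most $\rho$ whose least vertex is $u$. In particular, $v\in\WR_\rho(v)$. Dvo\v r\'ak \cite{Dvorak} proved that a weakly sparse class with no induced subdivision of some fixed graph has bounded expansion. With Zhu's characterization of bounded expansion \cite{Zhu}, this gives the third result.

\begin{theorem}[\cite{Dvorak,Zhu}]\label{wcol}
Let $\mc G$ be a weakly sparse class that excludes some wall as an induced minor. For every $\rho\in\poi$ there exists $c_\rho\in\poi$ such that every graph in $\mc G$ has a vertex order with $|\WR_\rho(v)|\leq c_\rho$ for all $v$.
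\end{theorem}

We first dispose of the classes with large walls or large complete bipartite graphs as induced minors.

\begin{lemma}\label{easy}
Let $\mc G$ be as in Theorem~\ref{local}. If for every $h$, some graph in $\mc G$ has $W_{h\times h}$ or $K_{h,h}$ as an induced minor, then Theorem~\ref{local} holds for $\mc G$ with $w=2$.
\end{lemma}

\begin{proof}
Given $r$ and $k$, apply Theorem~\ref{const} with $n\geq r+k$ so large that $K_{n,n}\notin\mc G$, and that every subdivision of $W_{n\times n}$ contains an induced subdivision $W'$ of $W_{k\times k}$ in which each edge is replaced by a path of length more than $r$.

Suppose that $\mc G$ contains such a graph $W'$. Its induced subgraphs on at most $r$ vertices are forests, so Lemma~\ref{peel}(iii) applies. Suppose next that $\mc G$ contains the line graph of such a graph $W'$. This line graph has $W_{k\times k}$ as a minor, and its induced subgraphs on at most $r$ vertices are line graphs of subcubic forests, which have treewidth at most two. These either are forests or contain a triangle, in which case $g=3$. So Lemma~\ref{peel}(ii) or (iii) applies.

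Otherwise, $\mc G$ contains an $n$-ample $(n,n)$-constellation with stable set $S$. It has a $K_{n,n}$ minor, and so has treewidth at least $k$. In an induced subgraph on at most $r$ vertices, each component has at most one vertex of $S$. Peeling the vertices of $S$ one at a time, and then the remaining paths, gives a $g$-peeling of width at most one.
\end{proof}

From now on, assume that no graph in $\mc G$ has $W_{h\times h}$ or $K_{h,h}$ as an induced minor. Let $d=c_1$ be given by Theorem~\ref{wcol}. Every $n$-vertex graph in $\mc G$ is $(d-1)$-degenerate, so it has at most $dn$ edges and a stable set of size at least $n/d$. We will prove Theorem~\ref{local} with $w=dh$.

Fix $r$ and $k$, and put $c=c_{2r}$ and $p=(2dr+1)h$. Let $G\in\mc G$, ordered as in Theorem~\ref{wcol} for $\rho=2r$, and write $\WR=\WR_{2r}$. Then
\begin{equation}\label{min}
\min S\in\WR(x)\quad\text{whenever $S$ is connected, $|S|\leq2r$ and $x\in S$.}
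\end{equation}

For $K\subseteq V(G)$ and $1\leq\ell\leq r$, a \emph{$(K,\ell)$-link} is a connected set of at most $\ell$ vertices of $G\setminus K$ that contains a neighbor of each vertex of $K$. The pair $(K,\ell)$ is \emph{rich} if there are $p$ pairwise disjoint $(K,\ell)$-links. If it is not rich, fix a set $Z(K,\ell)$ of at most $pr$ vertices that meets every $(K,\ell)$-link; the union of a maximal family of disjoint links will do.

\begin{lemma}\label{rich}
If $(K,\ell)$ is rich, then $|K|<dh$. If in addition $|K|=2$, then $\ell+1\geq g/2$.
\end{lemma}

\begin{proof}
The union of $p$ disjoint links spans at most $dpr$ edges. So on average a link touches at most $2dr$ others, and by Tur\'an's theorem, $h$ of the links are pairwise anticomplete. If $|K|\geq dh$, then these links and a stable subset of $K$ of size $h$ form an induced model of $K_{h,h}$, a contradiction. If $|K|=2$, then two disjoint links yield a cycle of length at most $2\ell+2$.
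\end{proof}

For $v\in V(G)$, let $\Gamma(v)$ be the union of $\WR(v)$ and all sets $Z(K,\ell)$ for which $K\subseteq\WR(v)$ and $(K,\ell)$ is not rich. Then $v\in\Gamma(v)$ and $|\Gamma(v)|\leq\gamma$, where $\gamma=c+2^cpr^2$. Let $\Gamma^r(v)$ be the set reached from $v$ by applying $\Gamma$ $r$ times; it has at most $\gamma^r$ vertices.

For a connected set $D$ with $|D|\leq r$, let $Y(D)$ be the smallest subset of $D$ that contains $\min D$ and includes $\Gamma(y)\cap D$ for each of its elements $y$. Then $Y(D)\subseteq\Gamma^r(\min D)$. We call $D$ \emph{threaded} if there are $x,x'\in D$, possibly equal, such that every path from $x$ to $x'$ in $D$ contains $Y(D)$. Note that $D$ is threaded if $|Y(D)|=1$. All these notions refer to the ordered graph $G$, and will not be redefined when we pass to induced subgraphs.

\begin{lemma}\label{sparsify}
If $\tw(G)$ is sufficiently large in terms of $\mc G$, $r$ and $k$, then $G$ has an induced subgraph $G'$ with $\tw(G')\geq k$ in which every connected set of at most $r$ vertices is threaded.
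\end{lemma}

\begin{proof}
Color $V(G)$ greedily with $c$ colors so that each $v$ differs in color from the other vertices of $\WR(v)$. For each $v$, enumerate the subsets of $\Gamma^r(v)$. A \emph{signature} is a pair $(v,Y)$ with $Y\subseteq\Gamma^r(v)$. Its \emph{color} consists of the color of $v$ and the position of $Y$ in the enumeration, so at most $c2^{\gamma^r}$ colors occur. The signature of a connected set $D$ with $|D|\leq r$ is $(\min D,Y(D))$.

Two such sets with distinct signatures of the same color are disjoint. Indeed, their minima $v<v'$ are distinct and have the same color, whereas if the sets intersected, then \eqref{min} would give $v\in\WR(v')$.

Call a connected set of at most $r$ vertices \emph{bad} if it is not threaded. The number of colors is bounded in terms of $\mc G$ and $r$, so it suffices to prove the following and apply it once for each color.

\smallskip
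\emph{Let $n\in\poi$ and fix a color. Every induced subgraph $G_0$ of $G$ whose treewidth is sufficiently large in terms of $n$, $r$ and $h$ has an induced subgraph $G_1$ with $\tw(G_1)\geq n$ in which no bad set has a signature of this color.}
\smallskip

For each signature of this color that belongs to a bad set in $G_0$, choose one such bad set. The chosen sets are pairwise disjoint. Contract each of them to a vertex, obtaining a graph $G^*$. Then $r(\tw(G^*)+1)\geq\tw(G_0)+1$, and $W_{h\times h}$ is not an induced minor of $G^*$. By Theorem~\ref{top}, $G^*$ contains a subdivision of $K_N$, where $N$ may be taken as large as we need. For each edge of the subdivision, fix a corresponding edge of $G_0$.

The branch vertices correspond to sets $B_1,\ldots,B_N$ of at most $r$ vertices each. Number the vertices within each of these sets. For $i<j$, label the pair $ij$ with $(\alpha,\beta)$ if the path between the two branch vertices attaches to the $\alpha$th vertex of $B_i$ and the $\beta$th vertex of $B_j$. By Ramsey's theorem, there are $2n$ indices all of whose pairs have the same label $(\alpha,\beta)$. Keep only the $\alpha$th vertex from each of the first $n$ of these sets, the $\beta$th vertex from each of the last $n$, and the $n^2$ paths between the two groups.

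Suppose that an interior vertex of one of these paths comes from a chosen set $D$, which the path enters at $x$ and leaves at $x'$. Since $D$ is bad, we may replace this vertex by a path in $D$ from $x$ to $x'$ that misses a vertex of $Y(D)$. Doing so everywhere gives a subdivision of $K_{n,n}$ in $G_0$. Let $G_1$ be induced by its vertex set; then $\tw(G_1)\geq n$.

Every chosen set $D$ satisfies $Y(D)\not\subseteq V(G_1)$. This is clear if $D$ was used in the interior of a path. Otherwise at most one vertex of $D$ was kept, while $|Y(D)|\geq2$. Finally, a bad set $D'$ in $G_1$ with a signature of our color would share its signature with a chosen set $D$. This would give $Y(D)=Y(D')\subseteq V(G_1)$, a contradiction.
\end{proof}

\begin{lemma}\label{getpeel}
Let $G'$ be as in Lemma~\ref{sparsify}. Every induced subgraph $H$ of $G'$ on at most $r$ vertices has a $g$-peeling of width at most $dh$.
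\end{lemma}

\begin{proof}
Call a connected set $D\subseteq V(H)$ \emph{free} if $\Gamma(u)\cap D=\varnothing$ for all $u\in N_H(D)$. The components of $H$ are free. If $D$ is free, then so is each component of $D\setminus Y(D)$, since its neighbors lie in $N_H(D)\cup Y(D)$. We claim the following.

\smallskip
$(\dagger)$ \emph{If $D$ is free, then $|N_H(D)|<dh$, and every path with both ends in $N_H(D)$ whose interior is a non-empty subset of $D$ has length at least $g/2$.}
\smallskip

By Lemma~\ref{rich}, it is enough to show that $(K,\ell)$ is rich whenever $\varnothing\neq K\subseteq N_H(D)$ and $D$ contains a $(K,\ell)$-link $L$. For each $u\in K$, the least vertex of $L\cup\{u\}$ lies in $\WR(u)\subseteq\Gamma(u)$ by \eqref{min}, so it is not in $L$. Thus all of $K$ precedes all of $L$. Now let $u=\max K$. Applying \eqref{min} to $L\cup\{u,u'\}$ for each $u'\in K$ gives $K\subseteq\WR(u)$. If $(K,\ell)$ were not rich, then $L$ would meet $Z(K,\ell)\subseteq\Gamma(u)$, although $D$ is free. This proves $(\dagger)$.

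Let $D$ be free, and let $x$ and $x'$ witness that $D$ is threaded. List $Y(D)$ as $y_1,\ldots,y_n$ in the order of some path from $x$ to $x'$ in $D$. For $i'\geq i+2$, no edge and no component of $D\setminus Y(D)$ joins $y_i$ to $y_{i'}$, as otherwise there would be a path from $x$ to $x'$ in $D$ avoiding $y_{i+1}$. Breaking the list wherever two consecutive terms are non-adjacent therefore gives pairwise anticomplete induced paths $R_1,\ldots,R_m$.

To \emph{process} $D$, output $R_1,\ldots,R_m$, and then process the components of $D\setminus Y(D)$ one after another. Let $Q_1,Q_2,\ldots$ be the paths obtained by processing the components of $H$ in turn. When the processing of $D$ begins, all of $N_H(D)$ has been output and none of $D$ has.

Suppose that $Q_j$ is the path $R_i$ of the free set $D$. Its neighbors in $X_{j-1}$ all lie in $N_H(D)$, so (P1) follows from $(\dagger)$. We check (P2) and the width by induction on $j$. Let $D'$ be a component of $H\setminus X_j$. There are three cases.
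\begin{itemize}
\item $D'$ is disjoint from $D$. Then it has no neighbor in $Q_j$, and it is also a component of $H\setminus X_{j-1}$. So there is nothing new to check.
\item $D'$ is a component of $D\setminus Y(D)$. Then it is free, so $|N_H(D')|<dh$. Its neighbors in $Y(D)$ are at most two consecutive terms of the list, so those in $Q_j$ form a clique.
\item $D'$ contains a vertex of $R_{i+1}\cup\cdots\cup R_m$. Let $y_q$ be the last vertex of $R_i$. Then $D'$ consists of vertices $y_{q'}$ with $q'>q$, and of components of $D\setminus Y(D)$ adjacent to such vertices. Hence $N_H(D')\subseteq N_H(D)\cup\{y_q\}$. So $D'$ has at most one neighbor in $Q_j$, and at most $dh$ neighbors in total.\qedhere
\end{itemize}
\end{proof}

Since $\mc G$ is hereditary and has unbounded treewidth, Lemmas~\ref{easy}, \ref{sparsify} and~\ref{getpeel} together prove Theorem~\ref{local}.

\section{Completing the proofs}

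It remains to choose the templates and collect the results.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $u_1,\ldots,u_t$ be the branch vertices of $K_t[g]$, and call the interiors of its paths of length $g$ \emph{ears}. Obtain $H$ by attaching a new vertex $b$ of degree one to $a=u_1$. The sequence $\{u_1\},\{b\},\{u_2\},\ldots,\{u_t\}$, followed by the ears, is a $g$-peeling of width at most $w=t-1$ whose joints are $u_1,\ldots,u_t$. Thus $H$ is a template. Let $G=G(H,k)$.

Lemma~\ref{props} gives (i) and (iv). Lemmas~\ref{nowall} and~\ref{nobip} give (ii), since $6w+25=6t+19$. Lemma~\ref{force} with $F=H\setminus\{b\}$ gives (v), since $3t+2(t-1)+8=5t+6$.

For (iii), note that a copy of $b$ or of a vertex of an ear has at most one neighbor outside its own layer. So every vertex of degree at least four is a copy of some $u_i$. Consider a path between two distinct copies of branch vertices with no such copy in its interior. If it contains a spacer, then it contains $g$ of them. Otherwise its interior is non-empty and lies in a single block, because copies of non-joints in different blocks are non-adjacent. A copy of $b$ is adjacent to only one copy, so this interior is the whole copy of an ear. In both cases the path has length at least $g$.
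\end{proof}

\begin{proof}[Proof of Theorem~\ref{char}]
Assume (a), and let $w$ be given by Theorem~\ref{local} for the class in question. For $H\in\mc H$, take $r=|V(H)|$, and take $k$ larger than the treewidth of every $H$-free graph in the class. The graph provided by Theorem~\ref{local} contains an induced copy of $H$. So $H$ has girth at least $g$ and a $g$-peeling of width at most $w$.

Now assume (b). List the members of $\mc H$ up to isomorphism as $H_1,H_2,\ldots$, with repetitions if necessary, and fix a $g$-peeling of width at most $w$ for each. Form $T_k$ from the disjoint union of $H_1,\ldots,H_k$ by adding two adjacent vertices $a$ and $b$, and joining $a$ to one vertex of each component of each $H_i$. Choose this vertex on the first path of the peeling that meets the component. The new edges are bridges, so $T_k$ has girth at least $g$. The sequence $\{a\},\{b\}$, followed by the peelings of $H_1,\ldots,H_k$, is a $g$-peeling of width at most $w$. Thus $T_k$ is a template.

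Let $\mc G$ be the class of all induced subgraphs of the graphs $G(T_k,k)$ for $k\in\poi$. By Lemma~\ref{props}, it is weakly sparse, has girth at least $g$, and contains linear models of all complete graphs. By Lemmas~\ref{nowall} and~\ref{nobip}, it excludes the stated induced minors. For $k\geq i$, Lemma~\ref{force} with $F=H_i\cup\{a\}$ shows that every $H_i$-free induced subgraph of $G(T_k,k)$ has treewidth at most $3|V(H_i)|+2w+11$. Only finitely many graphs arise from $k<i$, so $\mc G$ forces $H_i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{five}]
A class of girth at least five is weakly sparse. If such a hereditary class forces $H$, then $H$ has a $5$-peeling by Theorem~\ref{char}. So $H$ is $2$-degenerate by Lemma~\ref{peel}(iv).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cocks}]
The two classes are clearly minimal. Let $\mc G$ be any other minimal class. It contains neither of the two, so it is weakly sparse by Ramsey's theorem. By minimality, $\mc G$ forces each of its own members. Theorem~\ref{char}, with $g=3$ and $\mc H=\mc G$, gives $w$ such that every member of $\mc G$ has a $3$-peeling of width at most $w$. By Lemma~\ref{peel}(i), every member of $\mc G$ then has treewidth at most $w+1$, a contradiction.
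\end{proof}

\end{document}
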